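\documentclass[12pt,reqno]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}

\newcommand{\ar}{\mathcal{R}}
\newcommand{\el}{\mathcal{L}}
\newcommand{\eh}{\mathcal{H}}
\newcommand{\jay}{\mathcal{J}}
\newcommand{\pee}{\mathcal{P}}

\newenvironment{thmenumerate}{\begin{enumerate}[label=\textup{(\arabic*)},leftmargin=10mm]}{\end{enumerate}}

\begin{document}
\title{On translates and minimal ideals in pseudo-finite monoids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A monoid is right pseudo-finite if it has a finite subset $X$ such that any two elements are linked by a bounded number of replacements $xs\to ys$ with $x,y\in X$. Gould, Miller, Quinn-Gregson and Ru\v{s}kuc characterised this property, in two ways, for monoids with a completely simple minimal ideal. We give a short proof of their theorem. It rests on the observation that, for any non-empty subset $B$ of any monoid, the monoid is right pseudo-finite precisely when $B$ is bounded and the right translates of $B$ form a pseudo-finite act. We also give short proofs that minimal ideals exist in right pseudo-finite monoids that are right reversible, are orthodox, or have $\leq_{\el}$ or $\leq_{\jay}$ left compatible.
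\end{abstract}

\section{Introduction}
\label{sec:intro}

Pseudo-finiteness is a condition on the universal relation of a monoid, viewed as a one-sided congruence. Roughly speaking, it asks that finitely many pairs suffice to derive all the others, by derivations of bounded length; the details are in Section~\ref{sec:prelim}. The condition is due to White \cite{White}, who showed that it describes the monoids $M$ for which the augmentation ideal of $\ell^1(M)$ is finitely generated.

A group is pseudo-finite only if it is finite, whereas every monoid with a zero is pseudo-finite. This suggests looking at the minimal ideal, when there is one. If the bound on derivations is dropped, one obtains the homological condition $FP_1$, and for that condition monoids with a completely simple minimal ideal were studied by Gray and Pride \cite[Theorem 8]{GP} and by Dandan et al.\ \cite[Theorem 8.1]{Dandan}. The bounded case was settled by Gould, Miller, Quinn-Gregson and Ru\v{s}kuc. Their central structure theorem \cite[Theorem 5.1]{GMQR} says that a monoid $S$ with a completely simple minimal ideal $K$ is right pseudo-finite exactly when two conditions hold. One concerns the action of $S$ on the $\eh$-classes in an $\ar$-class of $K$. The other can be expressed either through a left ideal $K_0$ of $K$ or through the maximal subgroups of $K_0$. They also showed that a minimal ideal must exist in several classes of right pseudo-finite monoids, though not in general.

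Our aim is to give a simpler proof of that structure theorem. The proof in \cite{GMQR}, which is the only one we know of, makes a separate construction of sequences for each of three implications: first in $K_0^1$, then in a maximal subgroup, and then in an $\ar$-class. Further results on acts are used to pass between that $\ar$-class and $S$. Two observations remove most of this work. The first is that the $\eh$-classes in question are the right translates of a single set, and right translation never increases distances. This gives a criterion, valid in every monoid, that leads directly from a maximal subgroup to $S$. The second is that the condition on $K_0^1$ needs no argument of its own, since $K_0^1$ is itself a monoid with a completely simple minimal ideal. What remains is a pair of short lemmas, each used once for $S$ and once for $K_0^1$. The ingredients retained from \cite{GMQR} are listed in Remark~\ref{rem:credit}.

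Section~\ref{sec:prelim} fixes notation and recalls the classical facts that we use. The criterion on translates is established in Section~\ref{sec:translates}, and the structure theorem is proved in Section~\ref{sec:csmi}. In Section~\ref{sec:mi}, on which the earlier sections do not depend, we derive existence theorems of \cite{GMQR} from a single induction principle. We close with two questions in Section~\ref{sec:conclusion}. No result on pseudo-finiteness is assumed anywhere.

\section{Preliminaries: Actions, Diameters and Ideals}
\label{sec:prelim}

We follow \cite{Howie} for Green's relations and other standard terminology. For a semigroup $T$, we write $E(T)$ for its set of idempotents and $T^1$ for $T$ with a new identity adjoined. Throughout, $M$ and $S$ are monoids, and acts are right acts on which $1$ acts trivially.

\subsection{Diameters}

Let $A$ be an $M$-act and let $X\subseteq A$. We say that
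\[
xs\quad\text{and}\quad ys\qquad(x,y\in X,\ s\in M)
\]
are joined by an \emph{$X$-step}. For $a,b\in A$, let $d_X(a,b)$ be the least number of $X$-steps leading from $a$ to $b$, or $\infty$ if there is no such path. Thus $X\times X$ generates the universal congruence $\omega_A$ exactly when $d_X$ takes only finite values; we then say that $X$ \emph{generates} $\omega_A$.

\begin{Def}
The \emph{$X$-diameter} of $A$ is $D(X,A)=\sup\{d_X(a,b):a,b\in A\}$. The act $A$ is \emph{pseudo-finite} if $D(X,A)<\infty$ for some finite set $X\subseteq A$. The monoid $M$ is \emph{right pseudo-finite} if it is pseudo-finite as an act over itself.
\end{Def}

These are the definitions of \cite[Section 3]{GMQR}. As there, the $X$-diameter of a monoid, and in particular of a group, refers to its action on itself.

Enlarging $X$ cannot increase $d_X$. Multiplying an $X$-step on the right gives another $X$-step, so
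\begin{equation}\label{eq:contract}
d_X(as,bs)\leq d_X(a,b)\qquad(a,b\in A,\ s\in M).
\end{equation}
A finite act $A$ is pseudo-finite, as we may take $X=A$. If $M$ is right pseudo-finite, then so is every quotient monoid of $M$, and every monogenic act $aM$ is pseudo-finite. Indeed, the quotient map and the map $s\mapsto as$ are surjective and send steps to steps.

\subsection{Completely simple minimal ideals}

Suppose that $M$ has a completely simple minimal ideal $K$. We use the following standard consequences of the Rees Theorem and Green's Lemma; see \cite[Chapters 2 and 3]{Howie}.
\begin{enumerate}[label=(K\arabic*),leftmargin=13mm]
\item For $a\in K$ we have $R_a=aM$ and $L_a=Ma$, whether these classes are computed in $K$ or in $M$. Every $\eh$-class of $K$ is a group, these groups are isomorphic, and $H_e=eMe$ for $e\in E(K)$.
\item For $a\in K$ and $s\in M$ we have $H_as=H_{as}$. So the set $R/\eh$ of $\eh$-classes in an $\ar$-class $R$ of $K$ is a monogenic $M$-act.
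\item The left ideals of $K$ are the non-empty unions of its $\el$-classes. Each of them is a completely simple semigroup whose relations $\ar$, $\el$ and $\eh$ are the restrictions of those of $K$.
\end{enumerate}
Recall also that if $e,f,g$ are idempotents with $f\,\ar\,e\,\el\,g$, then
\begin{equation}\label{eq:idem}
ef=f,\qquad ge=g,\qquad eg=e.
\end{equation}

\section{Pseudo-finiteness and Translates}
\label{sec:translates}

Call a subset $B$ of $M$ \emph{bounded} if $d_X$ is bounded on $B\times B$ for some finite set $X\subseteq M$. The \emph{translates} $Bs=\{bs:b\in B\}$, where $s\in M$, form a monogenic $M$-act under right multiplication. Different translates are allowed to overlap.

\begin{Prop}\label{prop:translates}
Let $B$ be a non-empty subset of a monoid $M$. Then $M$ is right pseudo-finite if and only if $B$ is bounded and its act of translates is pseudo-finite.
\end{Prop}

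\begin{proof}
If $M$ is right pseudo-finite, then all its subsets are bounded and all its monogenic acts are pseudo-finite.

Conversely, choose finite sets $X,Y\subseteq M$ such that $d_X\leq n$ on $B\times B$ and the act of translates has $\{By:y\in Y\}$-diameter $m$, with $m,n<\infty$. Fix $b\in B$ and enlarge $X$ to contain $1$, $b$ and $bY$.

By \eqref{eq:contract}, any two elements of one translate are at most $n$ $X$-steps apart. Two translates joined by a step have the form $Byu$ and $Bzu$ with $y,z\in Y$, and their elements $byu$ and $bzu$ are joined by an $X$-step. For $s,t\in M$, we can therefore go from $bs\in Bs$ to $bt\in Bt$ by crossing at most $m+1$ translates, with one $X$-step from each to the next. Since $s$ is joined to $bs$ and $t$ to $bt$ by an $X$-step, we obtain $d_X(s,t)\leq(m+1)n+m+2$.
\end{proof}

\section{Completely Simple Minimal Ideals}
\label{sec:csmi}

We begin by naming the condition on maximal subgroups that appears in the theorem.

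\begin{Def}
Let $K$ be a completely simple semigroup, let $K_0$ be a union of finitely many $\el$-classes of $K$, and let $e\in E(K_0)$. Put
\[
V(K_0,e)=\{fg: f,g\in E(K_0),\ f\,\ar\,e\,\el\,g\}.
\]
The pair $(K_0,e)$ is \emph{admissible} if the group $H_e$ has finite $\bigl(F\cup V(K_0,e)\bigr)$-diameter for some finite set $F\subseteq H_e$.
\end{Def}

Note that $e\in V(K_0,e)\subseteq H_e$, by \eqref{eq:idem}. By (K3), admissibility depends only on the semigroup $K_0$ and the element $e$, and not on $K$.

In the next two lemmas, $M$ is a monoid with a completely simple minimal ideal $K$, and $G=H_e=eMe$ for some $e\in E(K)$.

\begin{Lem}\label{lem:down}
If $M$ is right pseudo-finite, then there is an admissible pair $(K_0,e)$ with $K_0\subseteq K$.
\end{Lem}

\begin{proof}
Choose a finite set $X\subseteq M$ with $1\in X$ and $D(X,M)=n<\infty$. Put
\[
K_0=\bigcup_{x\in X}L_{ex},\qquad W=eXe\cup V(K_0,e)\subseteq G.
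\]
Let $x\in X$ and $s\in M$, and let $f$ and $g$ be the identities of the groups $H_{ex}$ and $H_{se}$. Then $f,g\in K_0$ and $f\,\ar\,e\,\el\,g$, so $fg\in W$. By \eqref{eq:idem},
\[
(exe)(fg)(ese)=(exf)(gse)=e(xs)e.
\]
Since $e\in W$, multiplying an element of $G$ on the left by an element of $W$ is a $W$-step. Hence $d_W\bigl(e(xs)e,\,ese\bigr)\leq2$. It follows that the surjection $M\to G$, $a\mapsto eae$, sends the ends $xs,ys$ of any $X$-step to elements at most four $W$-steps apart. Thus $D(W,G)\leq4n$.
\end{proof}

\begin{Lem}\label{lem:up}
If there is an admissible pair $(K_0,e)$ with $K_0$ a left ideal of $K$, and the $M$-act $R_e/\eh$ is pseudo-finite, then $M$ is right pseudo-finite.
\end{Lem}

\begin{proof}
Let $W=F\cup V(K_0,e)$ witness admissibility, and put $X=F\cup\bigl(E(K_0)\cap R_e\bigr)$. This set contains $e$, and is finite because $K_0\cap R_e$ is a union of finitely many groups.

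For $w\in W$ and $t\in G$, the elements $wt$ and $t$ are joined by an $X$-step in $M$. If $w\in F$, this is because $t=et$. If $w=fg\in V(K_0,e)$, it is because $wt=f(gt)$ and $t=e(gt)$, by \eqref{eq:idem}. So each $W$-step in $G$ can be replaced by two $X$-steps in $M$, and $G$ is bounded. By (K2) its act of translates is $R_e/\eh$, and Proposition~\ref{prop:translates} applies.
\end{proof}

We can now prove the structure theorem.

\begin{Thm}[{\cite[Theorem 5.1]{GMQR}}]\label{thm:main}
For a monoid $S$ with a completely simple minimal ideal $K$, the following are equivalent.
\begin{thmenumerate}
\item $S$ is right pseudo-finite.
\item The $S$-act $R/\eh$ is pseudo-finite for every $\ar$-class $R$ of $K$, and $K$ has a (completely simple) left ideal $K_0$, consisting of finitely many $\el$-classes, for which the monoid $K_0^1$ is right pseudo-finite.
\item The $S$-act $R/\eh$ is pseudo-finite for every $\ar$-class $R$ of $K$, and $K$ has a left ideal $K_0$, consisting of finitely many $\el$-classes, such that every maximal subgroup $H_e$ of $K_0$ has finite $\bigl(F\cup V(K_0,e)\bigr)$-diameter for some finite set $F\subseteq H_e$.
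\end{thmenumerate}
\end{Thm}

\begin{proof}
By (K3), if $K_0$ is a left ideal of $K$, then $K_0^1$ is a monoid with completely simple minimal ideal $K_0$. So both lemmas are available for $K_0^1$ as well as for $S$.

(1)$\Rightarrow$(2). Each $R/\eh$ is monogenic, and hence pseudo-finite. Lemma~\ref{lem:down} for $S$ gives an admissible pair $(K_0,e)$. The $\ar$-class of $e$ in $K_0$ contains only finitely many $\eh$-classes, so they form a pseudo-finite $K_0^1$-act. By Lemma~\ref{lem:up}, $K_0^1$ is right pseudo-finite.

(2)$\Rightarrow$(3). Let $e\in E(K_0)$. Lemma~\ref{lem:down} for $K_0^1$ gives an admissible pair $(K_1,e)$ with $K_1\subseteq K_0$. Since $V(K_1,e)\subseteq V(K_0,e)$, the pair $(K_0,e)$ is also admissible.

(3)$\Rightarrow$(1). This is Lemma~\ref{lem:up} for $S$, with any $e\in E(K_0)$.
\end{proof}

\begin{Rem}\label{rem:credit}
The choice of $K_0$, the insertion of the idempotents $f,g$ in Lemma~\ref{lem:down}, and the step from $f(gt)$ to $e(gt)$ in Lemma~\ref{lem:up} all have counterparts in the proof in \cite{GMQR}. That proof also alternates paths within $\eh$-classes with steps between them. Proposition~\ref{prop:translates} is a general form of this idea, analogous to the familiar proof that an extension of finitely generated groups is finitely generated. We no longer need to construct sequences in $K_0^1$, to rewrite whole sequences inside $G$, or to move pairs of $\eh$-related elements into $G$ and back. Nor do we need the passage through a right ideal provided by \cite[Lemma 3.9 and Proposition 4.1]{GMQR}.
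\end{Rem}

\section{Existence of Minimal Ideals}
\label{sec:mi}

In Lemma~\ref{lem:down} it was enough to compare $xs$ with $s$. The same device shortens the existence proofs of \cite{GMQR}. For $B\subseteq S$ and $x\in S$, write $x^{-1}B=\{a\in S:xa\in B\}$. The following induction principle is essentially White's original definition of pseudo-finiteness \cite[Section 4]{White}.

\begin{Lem}\label{lem:induction}
Let $S$ be right pseudo-finite, and let $X$ be a finite set generating $\omega_S$. Let $\pee$ be a family of subsets of $S$ that contains $\{1\}$ and is closed under finite unions and under $B\mapsto xB$ and $B\mapsto x^{-1}B$ for $x\in X$. Then $S\in\pee$.
\end{Lem}

\begin{proof}
Take a finite set $Y$ with $D(Y,S)<\infty$. By \eqref{eq:contract}, every $Y$-step can be replaced by at most $\max\{d_X(y,z):y,z\in Y\}$ $X$-steps, so $n=D(X,S)$ is finite. The sets
\[
B_0=\{1\},\qquad B_{i+1}=B_i\cup\bigcup_{x\in X}\bigl(xB_i\cup x^{-1}B_i\bigr)
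\]
belong to $\pee$. If $x,y\in X$ and $xs\in B_i$, then $s\in B_{i+1}$ and $ys\in B_{i+2}$. Hence $S=B_{2n}$.
\end{proof}

We also need to recognise a completely simple minimal ideal. Suppose that $e\in E(S)$ and $eSe$ is a group. For $a\in eS$ we have $ae\in eSe$, and so $e\in aS$. Thus $eS$ is a minimal right ideal, and dually $Se$ is a minimal left ideal. A semigroup with both a minimal left ideal and a minimal right ideal has a completely simple minimal ideal, which contains them \cite[Theorems 2.1 and 3.2]{Clifford}. So $S$ has a completely simple minimal ideal, with $eSe$ as a maximal subgroup.

A monoid $S$ is \emph{right reversible} if $Sa\cap Sb\neq\emptyset$ for all $a,b\in S$. The next result is the principal equivalence in \cite[Theorem 5.21]{GMQR}.

\begin{Thm}\label{thm:rr}
A right reversible monoid $S$ is right pseudo-finite if and only if it has a minimal ideal isomorphic to $L\times G$, with $L$ a left zero semigroup and $G$ a finite group.
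\end{Thm}

\begin{proof}
Suppose that $S$ is right pseudo-finite. Let $\pee$ consist of the sets $B$ such that $uB$ is finite for some $u\in S$; clearly $\{1\}\in\pee$. Let $uB$ and $vC$ be finite, and let $x\in S$. If $w\in Su\cap Sv$, then $w(B\cup C)$ is finite. If $px=qu$, then $p(xB)=q(uB)$ is finite. Finally, $ux(x^{-1}B)\subseteq uB$ is finite. By Lemma~\ref{lem:induction}, $S$ has a finite right ideal $uS$.

This contains a finite minimal right ideal, which contains an idempotent $e$ and so equals $eS$. For $a\in eSe$ we have $e=as$ for some $s\in S$, and then $a(ese)=e$. Thus $G=eSe$ is a finite group, and $S$ has a completely simple minimal ideal. By right reversibility this ideal is a single $\el$-class, so it has the form $L\times G$.

For the converse, apply Proposition~\ref{prop:translates} to a maximal subgroup of the minimal ideal. This set is finite, and by (K2) it is its only translate.
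\end{proof}

A regular monoid is \emph{orthodox} if its idempotents are closed under multiplication.

\begin{Thm}[{\cite[Theorem 5.10]{GMQR}}]\label{thm:orthodox}
An orthodox monoid $S$ is right pseudo-finite if and only if it has a completely simple minimal ideal $K$, with finite maximal subgroups, such that the $S$-act $R/\eh$ is pseudo-finite for every $\ar$-class $R$ of $K$.
\end{Thm}

\begin{proof}
Sufficiency follows from Proposition~\ref{prop:translates}, applied to a maximal subgroup of $K$.

Suppose that $S$ is right pseudo-finite. As in \cite{GMQR}, we use the relation $\gamma$ of having the same set of inverses. It is a congruence, and $T=S/\gamma$ is an inverse monoid \cite[Theorem 6.2.5]{Howie}. Now $T$ is right pseudo-finite, and it is right reversible since $a^{-1}ab^{-1}b\in Ta\cap Tb$. By Theorem~\ref{thm:rr}, it has a completely simple minimal ideal with finite maximal subgroups. Choose $a\in S$ mapping into that ideal, and put $e=aa'$, where $a'$ is an inverse of $a$. Then the image of $eSe$ in $T$ is a finite group.

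If $c\in eSe$ and $c\,\gamma\,e$, then $e$ is an inverse of $c$, so $c=ece=e$. Hence every element of $eSe$ has a power equal to $e$, which makes $eSe$ a group, and this group embeds in its finite image. Thus $K$ exists and has finite maximal subgroups. Each $R/\eh$ is monogenic, and hence pseudo-finite.
\end{proof}

We finish with the implications (4)$\Rightarrow$(1) of \cite[Theorems 6.1 and 6.3]{GMQR}, which are the parts of those theorems that use the bound on derivations. Taking every $k_x$ to be $1$ covers the monoids in which $\leq_{\el}$ or $\leq_{\jay}$ is left compatible.

\begin{Thm}\label{thm:compatible}
Let $S$ be right pseudo-finite, let $X$ be a finite set generating $\omega_S$, and let $\leq$ be one of $\leq_{\jay}$ and $\leq_{\el}$. Suppose that for each $x\in X$ there is $k_x\in S$ such that $u\leq v$ implies $xuk_x\leq xvk_x$. Then $S$ has a minimal ideal in the first case, and a minimal left ideal in the second.
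\end{Thm}

\begin{proof}
For $\leq_{\jay}$, let $\pee$ consist of the sets that have a lower bound. It contains $\{1\}$, and a product of lower bounds is a lower bound for a union. If $w$ is a lower bound for $B$, then $w$ is one for $x^{-1}B$, since $xa\leq a$. Also $xwk_x$ is one for $xB$, since $xwk_x\leq xbk_x\leq xb$ for $b\in B$. By Lemma~\ref{lem:induction}, $S$ has a lower bound, and this element generates a minimal ideal.

For $\leq_{\el}$, let $k$ be the product of the $k_x$ in some order. Since $\leq$ is right compatible and $k\in Sk_xS$, we see that $u\leq v$ implies $xuk\leq xvk$ for every $x\in X$. Let $\pee$ consist of the sets $B$ for which there are $i\geq0$ and a finite set $W\subseteq S$ such that every element of $Bk^i$ lies above an element of $Wk^i$. Clearly $\{1\}\in\pee$. Right compatibility allows $i$ to be increased, so $\pee$ is closed under finite unions. If $(W,i)$ serves for $B$, then it serves for $x^{-1}B$, and $(xW,i+1)$ serves for $xB$. By Lemma~\ref{lem:induction}, some $(W,i)$ serves for $S$.

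Let $c$ be minimal in the finite set $Wk^i$. For any $s\in S$ we have $sc\in Sk^i$, so $c'\leq sc\leq c$ for some $c'\in Wk^i$. By minimality $sc\,\el\,c$. Thus $Sc$ is a minimal left ideal.
\end{proof}

\section{Open Problems and Future Research}
\label{sec:conclusion}

Proposition~\ref{prop:translates} applies beyond the completely simple case. If $L$ is a minimal left ideal of a monoid $S$, then its translates are exactly the minimal left ideals of $S$. So $S$ is right pseudo-finite if and only if $L$ is bounded and the act of minimal left ideals is pseudo-finite. When $L$ has no idempotents, is there a description of its boundedness comparable to admissibility?

The estimate in the proof of Proposition~\ref{prop:translates} involves the product of two diameters. It would be interesting to know whether, for a maximal subgroup of a completely simple minimal ideal, a better choice of finite generating set always gives an estimate that is linear in their sum.

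\end{document}
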